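\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\begin{document}
\title{Large alphabet quantum key distribution with arbitrarily bright correlated beams, secure against general attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A photon-counting key distribution protocol with an untrusted source between the users is proposed and proved secure against coherent attacks. Its alphabet grows with the number of detected photons. Over two lossy arms of transmissivity $\eta$, the key rate is at least a fixed constant times $\eta^2$, for every $\eta$ and every intensity above one photon per pulse. This holds for two-mode coherently correlated beams and for an ordinary down-conversion beam divided on a beam splitter. Without loss, the coherently correlated beams give a secret rate that grows as half the logarithm of the intensity.
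\end{abstract}

\section{Introduction}

Entanglement-based quantum key distribution (QKD) \cite{bbm} lets the light source stand between the two users and does not ask them to trust it. The usual source, parametric down-conversion (PDC), has to be kept dim, because photons from different pairs are detected together and produce errors. Take the standard model \cite{mfl} with arm transmissivities $\eta_A,\eta_B\to0$, no background and $\bar N$ pairs per pulse on average. The coincidence probability is $\eta_A\eta_B\bar N(1+3\bar N/2)$ and the error rate is $\bar N/(2+3\bar N)$. The one-way key rate therefore peaks at about $0.062\,\eta_A\eta_B$ bits per pulse and vanishes for $\bar N>0.33$. A third basis raises the peak to about $0.08\,\eta_A\eta_B$. Adding advantage distillation, which tolerates $27.6\%$ errors \cite{gl,chau}, only moves the ceiling to $\bar N\approx3.2$. The Gaussian homodyne protocol has no such ceiling, but with a central source it needs a transmissivity above $1-1/e$ in each arm \cite{weed,lku}.

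Photon-number coding was proposed as a way to put bright light to use. Usenko and Lev \cite{ul} took two-mode coherently correlated (TMCC) beams and alphabets of up to eight letters. They obtained up to 3 bits per pulse and showed that certain intercept-resend attacks cause many errors. Loss and detector noise were studied in \cite{up}, and related schemes in \cite{fr,dsb,cpra}. These analyses treat particular attacks. The TMCC protocol in its original form cannot withstand a general one: a non-demolition measurement of the photon number gives the eavesdropper every letter and changes no count.

In this work we add one test, made with wave plates and photon counters, and prove that the resulting protocol is secure against all attacks. No bound on the emitted photon number is assumed. We then let the alphabet grow with the received intensity and show that the key rate over lossy arms obeys
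\begin{equation}\label{eq:main}
R\ge\kappa\,\eta^2\qquad\text{for all }0<\eta\le1\text{ and all }\bar N\ge1,
\end{equation}
where $\eta=\min(\eta_A,\eta_B)$, $\bar N$ is the mean photon number sent into each arm, and $\kappa>0$ is a numerical constant. The ceiling on intensity and the ceiling on loss are thus both removed. To our knowledge no earlier protocol with a central source has been shown to do this. The bound holds for TMCC beams and also for a PDC source of arbitrary gain.

The uniform constant we prove is very small, but the high-loss constants are not. PDC gives at least $\eta_A\eta_B/50$ at any $\bar N\ge1$, and a tuned TMCC source gives $0.126\,\eta_A\eta_B$. Without loss, TMCC beams give an unbounded secret rate, half a bit below the full counting entropy computed in \cite{ul}.

\section{Protocol}

Alice receives two polarization modes $a_H,a_V$ and Bob receives $b_H,b_V$. We consider two honest sources. The first emits one TMCC, or pair-coherent, state \cite{agarwal}
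\begin{equation}
\ket{\lambda}=\frac{1}{\sqrt{I_0(2\lambda)}}\sum_{n\ge0}\frac{\lambda^n}{n!}\ket{n,n},\qquad ab\ket\lambda=\lambda\ket\lambda,\qquad\lambda>0,
\end{equation}
in each polarization. The photon number of one mode has mean $\bar n=\lambda I_1(2\lambda)/I_0(2\lambda)$ and second moment $\lambda^2$, and $\bar N=2\bar n$.

The second source is a collinear PDC beam $\sum_N\sqrt{p_N}\ket{N}_H\ket{N}_V$ with thermal weights $p_N$ of mean $\bar N$. It is divided on a balanced non-polarizing beam splitter, and $H$ and $V$ are exchanged in Bob's arm.

Both states are annihilated by
\begin{equation}
D=a_Hb_H-a_Vb_V .
\end{equation}
For the first, each term acts as $\lambda$. For the second, each term acts as $c_Hc_V/2$, where $c_H,c_V$ are the modes before the splitter. Loss multiplies the normally ordered moment $\langle D^\dagger D\rangle$ by $\eta_A\eta_B$. Hence $W=D^\dagger D$ has mean zero after any loss in the two arms.

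This property can be checked by counting photons. Let $s$ and $r$ be the total photon numbers at Alice and Bob. Define Alice's Stokes operators by $X_A+iY_A=2a_H^\dagger a_V$ and $Z_A=a_H^\dagger a_H-a_V^\dagger a_V$, and Bob's likewise. They are the count differences in the diagonal, circular and $H/V$ bases. Expanding $D^\dagger D$ gives
\begin{equation}\label{eq:W}
W=\tfrac12\,(sr+Z_AZ_B-X_AX_B+Y_AY_B).
\end{equation}

The protocol runs for $\nu$ pulses, with a cutoff $L$, a test probability $\epsilon$ and a tolerance $\delta$.
\begin{enumerate}
\item Each user independently picks the basis $Z$ with probability $1-2\epsilon$, or $X$ or $Y$ with probability $\epsilon$ each, and counts the photons in both outputs. The basis and the total count are announced. A total above $L$ is reported only as an overflow, and the round is dropped. In the $Z$ basis we write $x$ and $y$ for the $H$ counts of Alice and Bob.
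\item The rounds are publicly permuted at random. The $XX$ and $YY$ rounds and a fraction $\epsilon$ of the $ZZ$ rounds are disclosed. They give estimates of the distribution of $(s,r,x,y)$ and, through (\ref{eq:W}), of
\begin{equation}\label{eq:w}
w=\left\langle \frac{W}{\max(s,r)+1}\right\rangle ,
\end{equation}
to which dropped rounds contribute zero. The users abort if an estimate differs from its agreed value by more than $\delta$.
\item The remaining $ZZ$ rounds are converted to a raw key with one of the two alphabets of Section 3.
\item Error correction, verification by hashing and privacy amplification follow.
\end{enumerate}
The detectors are trusted and resolve photon number. An inefficiency common to a user's detectors is counted as channel loss. No local oscillator is needed. Rates are in bits per pulse, in the limit $\nu\to\infty$ followed by $\epsilon,\delta\to0$ and $L\to\infty$. Logarithms written $\log$ are binary.

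\section{Alphabet extension}

Larger alphabets raise both the rate and the tolerable noise of single-photon QKD \cite{bt,cerf}. For TMCC beams, Usenko and Lev grouped the counts near the mean into 4 or 8 letters \cite{ul}. We use two alphabets without a fixed size. This section computes their statistics for the honest sources, and Section 4 converts these into secret key.

\emph{The full alphabet} takes the count itself as the letter. Its key rate will be governed by $H(x|s,r)-H(q|s,r)$, where $q=x-y$. For one polarization of the TMCC source, summing over the emitted photon number gives
\begin{equation}
P(x,y)=\Pi_{\eta_A\lambda}(x)\,\Pi_{\eta_B\lambda}(y)\,\frac{S(y-x)}{e^{-2\lambda}I_0(2\lambda)} .
\end{equation}
Here $\Pi_\mu$ is the Poisson law of mean $\mu$, and $S$ is the law of the difference of independent Poisson variables with means $(1-\eta_A)\lambda$ and $(1-\eta_B)\lambda$.

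Let $\lambda\to\infty$. Each factor obeys the local limit theorem, and the last ratio stays bounded unless $\eta_A=\eta_B=1$. In that case $x=y$ and $P\propto\Pi_\lambda(x)^2$. In both cases the rescaled counts tend to a Gaussian law and are dominated by Poisson tails, so moments and entropies converge. Since $\bar n\sim\lambda$ and $\lambda^2-\bar n^2\sim\lambda/2$,
\[
\operatorname{Var}x\sim\tfrac\lambda2\,\eta_A(2-\eta_A),\qquad
\operatorname{Var}q\sim\tfrac\lambda2\,(\eta_A+\eta_B)(2-\eta_A-\eta_B).
\]
The two polarizations are independent and identical, so conditioning on $s,r$ halves both variances. Therefore
\begin{equation}\label{eq:bright}
H(x|s,r)-H(q|s,r)=o(1)+
\begin{cases}
\tfrac12\log(\pi e\lambda/2), & \eta_A=\eta_B=1,\\[4pt]
\tfrac12\log\dfrac{\eta_A(2-\eta_A)}{(\eta_A+\eta_B)(2-\eta_A-\eta_B)}, & \text{otherwise.}
\end{cases}
\end{equation}
For equal arms this is positive only when $\eta>2/3$. Higher loss calls for a different alphabet.

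\emph{The balanced alphabet} is used when $s,r\ge1$. Both users compute
\begin{equation}
p=\lceil\min(s,r)/2\rceil,\qquad \ell=2p-1,\qquad \Delta=\lfloor\sqrt p\rfloor,\qquad M=\binom{\ell}{p-\Delta}.
\end{equation}
Alice deletes photons at random from her record until $\ell$ remain. Let $x'$ of these be $H$. Her letters are the $2\Delta$ central values $p-\Delta\le x'\le p+\Delta-1$. She accepts such a letter with probability $M/\binom{\ell}{x'}\le1$ and rejects all other values. She writes
\begin{equation}\label{eq:letter}
x'=p-\Delta+j+i\Delta,\qquad 0\le j<\Delta,\quad i\in\{0,1\},
\end{equation}
and keeps $i$ as her bit. Bob does the same with $y'$, and both announce whether they accepted. The bit says whether the count lies above or below its mean, as in the binary code of \cite{ul}. The acceptance rule and the growth of $\Delta$ are the new ingredients.

Let $A$ be the probability per pulse that both accept. Let $C$ be the probability that both accept with equal bits, minus the probability that both accept with unequal bits. We now bound $C$ from below.

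Both sources are described by one urn. Call a photon type 1 if it is $H$ at Alice or $V$ at Bob, and type 2 otherwise. A pulse of $2N$ photons contains $N$ of each type. The PDC splitter deals them out regardless of type. The TMCC source puts $N$ photons in each arm, and $n$ of Alice's are $H$ with probability $\binom Nn^2/\binom{2N}N$, which is again a random deal. Loss and deletion also ignore type. So, given $N,s,r$, the $2\ell$ retained photons are drawn from the urn without replacement, $\ell\le N$, and
\begin{equation}
P(x',y')=\binom{\ell}{x'}\binom{\ell}{y'}\binom{2N-2\ell}{N-\ell-(x'-y')}\Big/\binom{2N}{N}.
\end{equation}
Acceptance replaces the first two factors by $M^2$. For the third we use
\[
\binom{2m}{m-d}=\frac1{2\pi}\int_{-\pi}^{\pi}\bigl(2\cos\tfrac\theta2\bigr)^{2m}e^{\mathrm{i}d\theta}\,d\theta .
\]
Put $\tau=\sin^2(\theta/2)$, $G=\bigl|\sum_{j<\Delta}e^{\mathrm{i}j\theta}\bigr|^2$ and $\beta=2^{-\ell}M$. The sum of $(-1)^ie^{\mathrm{i}x'\theta}$ over the letters has squared modulus $|1-e^{\mathrm{i}\Delta\theta}|^2G=4\tau G^2$. The value of $C$ conditional on $N,s,r$ is therefore
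\begin{equation}\label{eq:fourier}
C_{Nsr}=\frac{4\beta^2\,4^N}{2\pi\binom{2N}{N}}\int_{-\pi}^{\pi}\cos^{2N-2\ell}\tfrac\theta2\;\tau G^2\,d\theta\;\ge\;4\beta^2\,\E_\theta[\tau G^2],
\end{equation}
where $\theta$ has density proportional to $\cos^{2N}(\theta/2)$. Under this law $\tau$ is $\mathrm{Beta}(\frac12,N+\frac12)$, so
\[
\E_\theta\tau=\frac1{2(N+1)},\qquad \E_\theta\tau^2=\frac{3}{4(N+1)(N+2)} .
\]
From $\cos(d\theta)\ge1-2d^2\tau$ for integer $d$, and $\sum_{j,j'}(j-j')^2=\Delta^2(\Delta^2-1)/6$, we get $G\ge\Delta^2[1-(\Delta^2-1)\tau/3]$. Hence $G^2\ge\Delta^4[1-2(\Delta^2-1)\tau/3]$. As $\Delta^2-1\le p-1<N/2$,
\begin{equation}\label{eq:Cbeta}
C_{Nsr}\ge\frac{2\beta^2\Delta^4}{N+1}\left(1-\frac{\Delta^2-1}{N+2}\right)\ge\frac{\beta^2\Delta^4}{N+1}.
\end{equation}

To bound $\beta$, use $4^{-p}\binom{2p}p\ge1/(2\sqrt p)$ and $\frac{p-j}{p+j}\ge\exp(-\frac{2j}{p-j})$:
\[
\beta=4^{-p}\binom{2p}{p}\prod_{j=1}^{\Delta-1}\frac{p-j}{p+j}
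\ge\frac1{2\sqrt p}\exp\left(-\frac{\Delta(\Delta-1)}{p-\Delta+1}\right)\ge\frac{e^{-\xi}}{2\sqrt p},\qquad \xi=\frac{\Delta^2}p .
\]
The last step uses $\Delta(\Delta-1)\le p$. Since $1/3\le\xi\le1$, we have $\beta^2\Delta^4\ge p\,\xi^2e^{-2\xi}/4\ge p/71$. Also $p\ge sr/[2(s+r)]$. Reading $sr/(s+r)$ as zero when $sr=0$, we obtain
\begin{equation}\label{eq:Csr}
C\ge\frac1{142}\,\E\left[\frac{sr}{(s+r)(N+1)}\right].
\end{equation}

It remains to average. Let both arms have transmissivity $\eta$; if they differ, the better one is attenuated. Given $N$, the totals are independent binomials $(N,\eta)$ for TMCC, and multinomial $(2N;\eta/2,\eta/2)$ for PDC. In both cases
\[
\tfrac12\eta^2N^2\le\E[sr|N]\le\eta^2N^2,\qquad
\E[sr(s+r)|N]=\bigl(2+(2N-2)\eta\bigr)\,\E[sr|N].
\]
The Cauchy--Schwarz inequality gives
\[
\E\left[\frac{sr}{s+r}\,\Big|\,N\right]\ge\frac{\E[sr|N]^2}{\E[sr(s+r)|N]}\ge\frac{\eta^2N^2}{4(1+\eta N)} .
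\]
For $\bar N\ge1$ both sources have $\E N^2\le3\bar N^2$. For PDC, $\E N^2=2\bar N^2+\bar N$. For TMCC, $\lambda^2=|\langle ab\rangle|^2\le\bar n(\bar n+1)$ gives $\operatorname{Var}N\le\bar N$.

Put $\mu=\eta\bar N$. For integer $N$ we have $N^2/(N+1)\ge N/2$, and Cauchy--Schwarz gives $\E[N/(1+\eta N)]\ge\bar N^2/(\bar N+\eta\,\E N^2)$. Inserting these in (\ref{eq:Csr}), and using $A\le\Pr(sr\ge1)$,
\[
C\ge\frac{\eta\mu}{1136\,(1+3\mu)},\qquad A\le\min(1,3\mu^2).
\]
The resulting bound on $C^2/A$ is smallest at $\mu=1/\sqrt3$. Thus for both sources, all $\eta$ and all $\bar N\ge1$,
\begin{equation}\label{eq:uniform}
\frac{C^2}{A}\ge\frac{\eta^2}{1136^2\cdot3(1+\sqrt3)^2}\ge3\times10^{-8}\,\eta^2 .
\end{equation}

For a fixed source and $\eta_A,\eta_B\to0$, without attenuation, only $s=r=1$ contributes at leading order. There every letter is accepted and $C_{N11}=1/(2N-1)$. This gives
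\begin{equation}\label{eq:highloss}
\frac{(A,\;C)}{\eta_A\eta_B}\to
\begin{cases}
\bigl(2(\lambda^2+\bar n^2),\;2(\lambda^2-\bar n^2)\bigr) & \text{for TMCC},\\[2pt]
\bigl(2\bar N^2+\bar N/2,\;\bar N/2\bigr) & \text{for PDC}.
\end{cases}
\end{equation}

\section{Security}

We now give Eve the source and both channels. Nothing about the honest states is assumed until the rates are evaluated. We first treat collective attacks, in which every round has the same state $\rho$ and Eve holds its purification. By \cite{dw,renner}, a raw key $K$ then yields $H(K|E)-H(K|K')$ secret bits per symbol. Here $E$ includes all announcements and $K'$ is the other user's data.

\emph{What the test certifies.} All measurements commute with $s$ and $r$, so we may fix these. The operators $\mathbf J_A=(X_A,Y_A,Z_A)/2$ and $\mathbf J_B=(X_B,-Y_B,-Z_B)/2$ are spins $s/2$ and $r/2$. Equation (\ref{eq:W}) reads $W=sr/2-2\,\mathbf J_A\!\cdot\mathbf J_B$. Writing the total spin as $(s+r)/2-k$, with $0\le k\le\min(s,r)$, we find
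\begin{equation}\label{eq:spectrum}
W=k(s+r+1-k)\ge k\,[\max(s,r)+1],\qquad\text{so}\qquad\langle k\rangle\le w .
\end{equation}
The $z$ component of the total spin is $q-(s-r)/2$. Hence $k$ and $q$ label an orthonormal basis. The vectors with $k=0$ are
\begin{equation}\label{eq:dicke}
\ket{\psi_q}\propto\sum_{x-y=q}\sqrt{\binom sx\binom ry}\;\ket{x,s-x}_A\ket{y,r-y}_B ,
\end{equation}
as one checks by applying $D$. They are Dicke states of $s+r$ photons shared between the users. The entanglement of such states and its resistance to particle loss are well known \cite{stockton,kiesel,kcp}. What we use is that there is only one of them for each $q$. If $w=0$, Eve can learn the difference of the two counts and nothing else about them.

\emph{The full alphabet.} Let Bob's count $y$ be the raw key. Fix $s,r$ and give $q$ to Eve. Conditional on $q$, the users hold a state $\rho_q$ which Eve purifies, and $y$ labels an orthonormal basis of that subspace. Therefore
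\[
H(y|E)\ge H(y|E,q)=H(y|q)-\sum_qP(q)H(\rho_q).
\]
The values of $k$ label another orthonormal basis of the same subspace, so $\sum_qP(q)H(\rho_q)\le H(k|q)\le H(k)$. A nonnegative integer of mean $m$ has entropy at most $g(m)=(m+1)\log(m+1)-m\log m$. Further, $H(y|q)-H(y|x)=H(x)-H(q)$, because $(y,q)$ and $(y,x)$ determine each other.

Let the users keep any agreed set $\mathcal S$ of pairs $(s,r)$. Averaging with (\ref{eq:spectrum}) and the concavity of $g$ gives the rate
\begin{equation}\label{eq:R1}
R_1=\sum_{(s,r)\in\mathcal S}P(s,r)\,\bigl[H_{sr}(x)-H_{sr}(q)\bigr]-g(w),
\end{equation}
where $H_{sr}$ is the entropy at the given totals. For a lossy TMCC source the bound on Eve is exact, since the lost photons tell her $q$.

\emph{The balanced alphabet.} Let $z$ be the number of $H$ photons that Alice deletes. Her deletion and acceptance are equivalent to applying the operators
\begin{equation}
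K^A_{z,j}=\sum_{i=0,1}\sqrt{M\binom{s-\ell}{z}\Big/\binom{s}{x_i}}\;\ket i\!\bra{x_i,s-x_i},\qquad x_i=z+p-\Delta+j+i\Delta,
\end{equation}
and then measuring the output qubit. Bob's operators $K^B_{z',j'}$ have the same form, with $r$ and $y_i$. We give the labels $z,j,z',j'$ to Eve.

Apply $K^A_{z,j}\otimes K^B_{z',j'}$ to (\ref{eq:dicke}). The binomials $\binom s{x_i}$ and $\binom r{y_i}$ cancel, and $x_0-y_0=x_1-y_1$. So the amplitudes of $\ket{00}$ and $\ket{11}$ are equal. With $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$, the operator
\[
F=\sum_{z,j,z',j'}(K^A_{z,j}\otimes K^B_{z',j'})^\dagger\ket{\Phi^-}\!\bra{\Phi^-}(K^A_{z,j}\otimes K^B_{z',j'})
\]
therefore annihilates every $\ket{\psi_q}$. As $0\le F\le1$, it follows that $F\le k$. In any attack, the probability per pulse of an accepted pair in the state $\Phi^-$ is thus at most $w$.

The users flip both bits of each accepted pair according to a public random bit. The block of the two-qubit state with equal bits is then a mixture of $\Phi^+$ and $\Phi^-$, of total weight $(A+C)/2$. Conditional on equal bits, Eve's pure states for $00$ and $11$ have overlap at least
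\begin{equation}
\gamma=\max\{0,\;1-4w/(A+C)\}.
\end{equation}
When the bits differ, we allow her to know them.

Assume $C>0$. The users next apply the parity procedure of Maurer \cite{maurer}, known in QKD as the B step \cite{gl,ba}. They pair up their bits, announce the parities, and keep the first bit of a pair when the parities agree. Each step squares the odds of an error, which start at $\omega=(A-C)/(A+C)$. At odds $\omega'$, a pair survives with probability $(1+\omega'^2)/(1+\omega')^2$. After $t$ steps, with $T=2^t$, the product of these factors telescopes. The number of bits left per pulse and their error rate are
\begin{equation}
\frac CT\,\frac{1+\omega^T}{1-\omega^T}\qquad\text{and}\qquad u=\frac{\omega^T}{1+\omega^T}.
\end{equation}

Each final bit comes from its own group of $T$ rounds, in which the bits are either all equal or all unequal. Given which rounds survive, the groups are independent and identically distributed. In an all-equal group the announced parities leave two complementary and equally likely strings. Eve's states for them are pure, with overlap at least $\gamma^T$. Her entropy about the bit is then at least $1-h\bigl((1-\gamma^T)/2\bigr)$, where $h$ is the binary entropy. Error correction costs $h(u)$. This gives the rate
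\begin{equation}\label{eq:R2}
R_2=\frac CT\,\frac{1+\omega^T}{1-\omega^T}\left\{(1-u)\left[1-h\!\left(\frac{1-\gamma^T}{2}\right)\right]-h(u)\right\}.
\end{equation}

Choose the least $T\in\{1,2,4,\dots\}$ with $\omega^T\le e^{-3}$. Since $\ln(1/\omega)\ge2C/A$, we have $T\le3A/C$ and so $\gamma^T\ge1-12w/C$. Also $u<0.0475$ and $h(u)<0.276$. The braces in (\ref{eq:R2}) then exceed $3/5$ when $w=0$. They exceed $1/3$ when $w\le C/100$, because $h(0.06)<0.328$. Hence
\begin{equation}\label{eq:R2simple}
R_2\ge\frac{C^2}{5A}\quad\text{if }w=0,\qquad\qquad R_2\ge\frac{C^2}{9A}\quad\text{if }w\le\frac C{100}.
\end{equation}
The quadratic dependence on a weak correlation has a classical counterpart in \cite{jmr}.

\emph{Coherent attacks.} Each user's measurement factors through the channel that measures the total photon number and replaces any overflow by a flag. For every incoming state, the protocol therefore acts on local systems of the fixed dimension $(L+1)(L+2)/2+1$. It is also permutation invariant, by step 2.

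We use the postselection theorem \cite{ckr} in its corrected form \cite{nahar}. Suppose such a protocol has a proof against collective attacks in which states outside some set pass the test with probability at most $\varepsilon$, and states inside it have a guaranteed $\varepsilon$-smooth min-entropy of the raw key. Then it is secret against all attacks, with error $\mathrm{poly}(\nu)\sqrt\varepsilon$, at a cost of $O(\log\nu+\log(1/\varepsilon))$ key bits.

Take $\varepsilon=e^{-\sqrt\nu}$, and let the set consist of the states whose statistics are within $2\delta$ of the agreed ones. The test variables are bounded, so Hoeffding's inequality gives the first condition for large $\nu$. For the second, the users keep a fixed number of raw symbols, slightly below the expected number, and abort if they have fewer. The asymptotic equipartition theorem \cite{renner} turns the entropy bounds above into min-entropy bounds with an $o(\nu)$ correction. Those bounds are continuous in the statistics, so $\delta\to0$ costs nothing. The honest source passes with probability tending to one. We have shown the following.

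\medskip\noindent\textbf{Result 1.} \emph{For any agreed statistics, the rates (\ref{eq:R1}) and (\ref{eq:R2}) are achievable with composable security against coherent attacks, with the source in Eve's hands.}\medskip

For the honest sources over lossy arms, $w=0$. Combining (\ref{eq:R2simple}) with (\ref{eq:uniform}) and (\ref{eq:highloss}) gives our main result.

\medskip\noindent\textbf{Result 2.} \emph{For the TMCC source and for the divided PDC source, (\ref{eq:main}) holds with $\kappa=6\times10^{-9}$. For a fixed source and $\eta_A,\eta_B\to0$,}
\begin{equation}
\liminf\frac{R_2}{\eta_A\eta_B}\ge
\begin{cases}
\dfrac{2(\lambda^2-\bar n^2)^2}{5(\lambda^2+\bar n^2)} & \text{for TMCC},\\[10pt]
\dfrac{\bar N}{40\bar N+10} & \text{for PDC}.
\end{cases}
\end{equation}
\emph{The first expression tends to $1/20$ as $\lambda\to\infty$. The second is at least $1/50$ for all $\bar N\ge1$.}\medskip

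For the full alphabet we use (\ref{eq:bright}) with all pairs $(s,r)$ kept. At high loss we keep only $s=r=1$. There $x$ is uniform, and $q=\pm1$ with total probability $v=\bar n^2/(\lambda^2+\bar n^2)$.

\medskip\noindent\textbf{Result 3.} \emph{As $\lambda\to\infty$, the TMCC source achieves the rate (\ref{eq:bright}) whenever it is positive. In particular it gives $\frac12\log(\pi e\lambda/2)+o(1)$ secret bits per pulse without loss. For fixed $\lambda$ and $\eta_A,\eta_B\to0$,}
\begin{equation}
\frac{R_1}{\eta_A\eta_B}\to2(\lambda^2+\bar n^2)\,[1-h(v)-v].
\end{equation}

At $\lambda=0.4$ we have $\bar n/\lambda=0.3711$ and $v=0.1210$, and the limit is $0.126$. This is twice the peak of the one-way PDC rate of \cite{mfl} quoted in the Introduction.

The order $\eta^2$ in (\ref{eq:main}) is the best possible for a source that takes no part in the post-processing. This follows directly from published results, and we include it only as a benchmark. Squashed entanglement bounds the key \cite{wilde} and is monogamous \cite{kw,shirokov}. Alice's beam can be obtained by attenuating any one of $\lfloor1/\eta\rfloor$ equal shares of the light sent toward her. All the shares together have squashed entanglement at most $\log\frac{1+\eta}{1-\eta}$ per mode with Bob \cite{tgw}. With two modes per arm, no such source exceeds $2\lfloor1/\eta\rfloor^{-1}\log\frac{1+\eta}{1-\eta}$, which is below $10\eta^2$ for $\eta\le1/2$.

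\section{Conclusions}

A polarization test makes photon-number key distribution with TMCC beams secure against general attacks, even with an untrusted source. With an alphabet that grows as the square root of the detected photon number, the key rate keeps the optimal order $\eta^2$ at every intensity. The same holds for a PDC beam of any gain divided on a beam splitter. Multi-pair emission therefore does not by itself limit the brightness of a central source.

The rates are asymptotic, and the uniform constant $\kappa$ has not been optimized. Noise is covered by the measured quantity $w$ in (\ref{eq:R1}) and (\ref{eq:R2}), but we have not evaluated it for particular noise models. An ideal source of exactly one pair per pulse, with rate $\eta_A\eta_B$, still has a larger high-loss constant than either source considered here.

\end{document}
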